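\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\bfm}{\mathbf m}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{The oscillation exponent of a fake mu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin and Yip proved that the error term $E_f(x)$ for the summatory function of a nontrivial fake~$\mu$ with critical index~$\ell$ is $\Omega_\pm(x^{1/2\ell})$, and left open what the correct exponent is. We attach to every such~$f$ an explicit number $\theta_f\ge 1/2\ell$ and prove unconditionally that $E_f(x)=\Omega(x^{\theta_f})$, with an additional unbounded factor whenever $\theta_f>1/2\ell$. Under the Riemann hypothesis these large values occur with both signs, and $\theta_f$ is the exact exponent of $E_f$ in mean square. We also obtain both signs unconditionally, at the full size for an infinite family of~$f$ and with a smaller exponent in general. For $k$-full numbers with $k\ge3$ we improve the bound of Balasubramanian, Ramachandra, and Subbarao, by a power of~$x$ unless $k$ is triangular.
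\end{abstract}

\maketitle

\section{Introduction}

Error terms for sums of multiplicative functions oscillate for two classical reasons. The oscillations of the Mertens function come from the zeros of $\zeta(s)$, while those in Dirichlet's divisor problem come from the functional equation. Both mechanisms occur among the \emph{fake~$\mu$'s} of Martin, Mossinghoff, and Trudgian~\cite{MMT}. These are the multiplicative functions~$f$ for which $f(p^j)=\ep_j\in\{-1,0,1\}$ does not depend on the prime~$p$. Martin and Yip~\cite{MY} measured the effect of the zeros for every fake~$\mu$. In this paper we measure the effect of the functional equation. We also show, assuming the Riemann hypothesis (RH), that the two effects together account for the mean-square size of the error term.

\subsection{Existing results}

Let $\cF$ be the set of fake~$\mu$'s other than the indicator functions of $\{1\}$ and of the $k$th powers ($k\ge1$). For $f\in\cF$, put $D_f(s)=\sum f(n)n^{-s}$. By \cite[Lemma~2.2, Proposition~2.3, and Theorem~2.6]{MY},
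\begin{equation}\label{eq:factor}
D_f(s)=U(s)\prod_{i=1}^M\zeta(c_is)\prod_{j=\ell}^{2\ell}\zeta(js)^{a_j},
\qquad U(s)=\prod_p\Bigl(1+\sum_{j>2\ell}u_jp^{-js}\Bigr).
\end{equation}
Here $M\ge0$, the numbers $c_1<\dots<c_M<\ell$ are positive integers, and the $a_j$ are integers with $a_\ell<0$. The $u_j$ grow at most polynomially, so the Dirichlet series $U(s)$ converges absolutely for $\Re s>1/(2\ell+1)$. One calls $\ell$ the \emph{critical index} and $c_1,\dots,c_M$ the \emph{principal indices}. No principal index is a sum of smaller ones. Set
\[
G_f(x)=\sum_{j=1}^{2\ell}\Res\Bigl(D_f(s)\frac{x^s}s,\frac1j\Bigr),\qquad
E_f(x)=\sum_{n\le x}f(n)-G_f(x).
\]
The main theorem of Martin and Yip \cite[Theorems~1.7 and~3.5]{MY} is
\begin{equation}\label{eq:MY}
E_f(x)=\Omega_\pm\bigl(x^{1/2\ell}(\log x)^{|a_\ell|-1}\bigr).
\end{equation}
They note in \cite[Remark~2.13]{MY}, using the first example below, that $1/2\ell$ is not always the true exponent.

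\begin{ex}[$k$-full numbers]\label{ex:kfull}
The indicator function of the $k$-full numbers has principal indices $k,\dots,2k-1$ and critical index $2k+2$. Thus \eqref{eq:MY} gives $\Omega_\pm(x^{1/(4k+4)})$. For $k\ge3$, Balasubramanian, Ramachandra, and Subbarao~\cite{BRS} obtained the bound $\Omega(x^{1/(2k+2m+2)})$, where $m$ is the least positive integer with $m(m+1)\ge2k$. Their mean-square method, which does not control the sign, was extended to other quotients of zeta functions by K\"uhleitner and Nowak~\cite{KN}.
\end{ex}

\begin{ex}[The asymmetric divisor problem]\label{ex:ivic}
For the coefficients of a pure product $\zeta(c_1s)\cdots\zeta(c_Ms)$, Ivi\'c~\cite{I87} showed that the mean-square exponent of the error term is at least $\max_r(r-1)/(2(c_1+\dots+c_r))$, with equality under the Lindel\"of hypothesis. See~\cite{CTZ} for further results.
\end{ex}

\subsection{Main results}

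Our exponent combines those in \eqref{eq:MY} and Example~\ref{ex:ivic}.

\begin{defn}
For $f\in\cF$, write $A_r=c_1+\dots+c_r$ and define the \emph{oscillation exponent}
\[
\theta_f=\max\Bigl\{\frac1{2\ell},\ \frac1{2A_2},\ \frac2{2A_3},\ \dots,\ \frac{M-1}{2A_M}\Bigr\}.
\]
Let $\beta_f$ be the infimum of those $\sigma$ for which $\int_1^\infty E_f(x)^2x^{-2\sigma-1}\,dx$ converges. Equivalently, $\beta_f$ is the least number such that $\int_1^XE_f(x)^2\,dx\ll_\ep X^{1+2\beta_f+\ep}$ for all $\ep>0$.
\end{defn}

\begin{thm}\label{thm:main}
Let $f\in\cF$.
\begin{enumerate}[(a)]
\item Unconditionally, $E_f(x)=\Omega(x^{\theta_f})$ and $\beta_f\ge\theta_f$.
\item Under RH, $E_f(x)=\Omega_\pm(x^{\theta_f})$ and $\beta_f=\theta_f$.
\end{enumerate}
\end{thm}

We will see that $\theta_f>1/2\ell$ exactly when $\sum_{i\le M}(\ell-c_i)>\ell$. In that case we prove more.

\begin{notn}\label{notn}
Suppose that $\theta=\theta_f>1/2\ell$. Let $r$ be the number of principal indices with $c_i\theta<\frac12$, and put $A=A_r$. Let $c=c_{r+1}$ if $r<M$ and $c=\ell$ if $r=M$. Put $\kappa=\max\{c_r\theta,1-c\theta\}\in(0,\frac12]$ and
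\[
\cL_f(x)=\begin{cases}
\exp\bigl(\tau(\log\log x)^\kappa(\log\log\log x)^{\kappa-1}\bigr),&\text{if }c\theta>\frac12,\\
\sqrt{\log x},&\text{if }c\theta=\frac12,
\end{cases}
\]
where $\tau>0$ is sufficiently small in terms of~$f$.
\end{notn}

\begin{thm}\label{thm:gain}
If $f\in\cF$ and $\theta_f>1/2\ell$, then unconditionally $E_f(x)=\Omega(x^{\theta_f}\cL_f(x))$. Moreover,
\[
E_f(x)=\Omega_\pm\bigl(x^{\theta_f}\cL_f(x)\bigr)
\]
in each of the following cases:
\begin{enumerate}[(i)]
\item $\beta_f\le\theta_f$ (which is true under RH);
\item $c>A$ (which is true whenever $r=2$);
\item $f$ is the indicator function of the cubefull numbers.
\end{enumerate}
\end{thm}

\begin{ex}\label{ex:two}
Let $2\le k<k'$ be coprime. Let $\ep_j=1$ if $j$ is a nonnegative integer combination of $k$ and~$k'$, and $\ep_j=0$ otherwise, so that $D_f(s)=\zeta(ks)\zeta(k's)/\zeta(kk's)$. Case~(ii) unconditionally raises the two-sided exponent in \eqref{eq:MY} from $1/(2kk')$ to $1/(2k+2k')$. If $kk'\ge2(k+k')$, then $\beta_f=\theta_f$ is also unconditional (Remark~\ref{rem:uncond}).
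\end{ex}

For the remaining~$f$ we have the following unconditional two-sided bound.

\begin{thm}\label{thm:twosided}
Let $f\in\cF$ have $M\ge3$, and put $\theta_f'=\max_{r\le M}(r-2)/(2A_r)$. Then $E_f(x)=\Omega_\pm(x^{\theta_f'-\ep})$ for every $\ep>0$.
\end{thm}

\begin{cor}\label{cor:kfull}
Let $f$ be the indicator function of the $k$-full numbers, where $k\ge3$, and let $m$ be as in Example~\ref{ex:kfull}. Then
\[
\theta_f=\frac1{2k+m+1+2k/m},
\]
and the following statements hold unconditionally.
\begin{enumerate}[(a)]
\item The ratio $E_f(x)/x^{\theta_f}$ is unbounded. If $k$ is not a triangular number, then $\theta_f>1/(2k+2m+2)$. If $k\ge6$ is triangular, then $E_f(x)=\Omega(x^{1/(2k+2m+2)}\sqrt{\log x})$.
\item If $k=3$, then $E_f(x)=\Omega_\pm(x^{1/12}\cL_f(x))$, with $\kappa=5/12$.
\item We have $E_f(x)=\Omega_\pm(x^{1/(2k+4\sqrt k+C)})$ for an absolute constant~$C$.
\end{enumerate}
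\end{cor}

For $k=4,5,7$, for instance, the exponents $\frac1{16},\frac1{18},\frac1{24}$ of~\cite{BRS} become $\frac3{44},\frac3{52},\frac2{45}$, and under RH these are exact in mean square.

\begin{rem}
We have not proved $E_f(x)=\Omega_\pm(x^{\theta_f})$ unconditionally for every~$f$. By Theorem~\ref{thm:gain}(i), it can fail only if $E_f(x)=\Omega(x^{\theta_f+\delta})$ for some $\delta>0$. Our optimality statement concerns the mean square; we do not prove the pointwise bound $E_f(x)\ll x^{\theta_f+\ep}$. When $\theta_f=1/2\ell$, the lower bounds in Theorem~\ref{thm:main} are those of~\cite{MY}, and our contribution is the matching upper bound for~$\beta_f$.
\end{rem}

The first shape of $\cL_f$, and its derivation from a positive trigonometric product and lower bounds for sums of radicals, go back to work of Gangadharan~\cite{G} and of Corr\'adi and K\'atai~\cite{CK} on the divisor and circle problems. A factor $\sqrt{\log x}$ caused by a zeta function on the critical line appears in the work of Balasubramanian and Ramachandra~\cite{BR} on abelian groups. In our setting there is no Vorono\"i formula, the frequencies are dense, and $D_f$ may involve arbitrarily many zeta factors in both its numerator and its denominator.

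\subsection*{Notation}
We write $s=\sigma+it$ and $\zeta(s)=\chi(s)\zeta(1-s)$. Implied constants may depend on~$f$ and on fixed parameters. The symbol $\|g\|_q$ denotes the $L^q$-norm for the uniform probability measure on $t\in[T,8T]$. The \emph{height} of a positive fraction $\nu=u/v$ in lowest terms is $h(\nu)=uv$. By \emph{Landau's theorem} we mean that the Mellin transform of an eventually nonnegative function is singular at its abscissa of convergence \cite[Lemma~15.1]{MV}.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} draws the consequences of \eqref{eq:factor} that we need. Section~\ref{sec:osc} proves Theorems~\ref{thm:gain} and~\ref{thm:twosided} and Corollary~\ref{cor:kfull}. Section~\ref{sec:ms} treats the mean square and completes the proof of Theorem~\ref{thm:main}.

\section{Zeta-factorizations and the oscillation exponent}\label{sec:prelim}

\subsection{The typical size of $D_f(s)$}

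For $\sigma>1$ we have
\[
\cM(s):=\int_1^\infty E_f(x)x^{-s-1}\,dx=\frac{D_f(s)}s-R(s),
\]
where the rational function $R(s)\ll1/|t|$ is the sum of the principal parts of $D_f(s)/s$ at $1,\frac12,\dots,\frac1{2\ell}$. Thus $\cM$ is meromorphic in $\sigma>1/(2\ell+1)$ and has no real pole there. Define
\[
\Phi(\sigma)=\sum_{i=1}^M\max\{0,\tfrac12-c_i\sigma\}=\max_{0\le r\le M}\Bigl(\frac r2-A_r\sigma\Bigr).
\]
The second expression shows that $\Phi(\sigma)<\frac12$ for $\sigma>\theta_f$, that $\Phi(\sigma)>\frac12$ for $1/2\ell\le\sigma<\theta_f$, and that $\Phi(\sigma)>1$ for $\sigma<\theta_f'$. Also $\theta_f>1/2\ell$ if and only if $\Phi(1/2\ell)>\frac12$, that is, $\sum(\ell-c_i)>\ell$.

In the situation of Notation~\ref{notn} we have $\Phi(\theta)=\frac12$, which says that
\begin{equation}\label{eq:Atheta}
A\theta=(r-1)/2,\qquad r\ge2.
\end{equation}
If $c\theta=\frac12$, then $c$ is a principal index. In that case $r\ge3$, since $r=2$ would give $c=c_1+c_2$. In particular, $r=2$ implies $c>A$.

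\begin{lem}\label{lem:approx}
Fix $0<\alpha\le\frac12$, and let $g(t)=\prod_{j=1}^N\zeta(\sigma_j+ik_jt)^{e_j}$ with fixed $\sigma_j\ge\frac12+\alpha$, nonzero integers~$k_j$, and $e_j=\pm1$. Define $g_H$ by replacing each factor with the terms $n\le H$ of its Dirichlet series. Put $\delta=\alpha/(2N+6)$ and let $1\le H\le T^{1/2N}$. Then $\|g_H\|_4\ll1$, and outside a set $\cE\subset[T,8T]$ of measure $\ll TH^{-\delta}$ we have
\[
g-g_H\ll H^{-\delta}\qquad\text{and}\qquad|g|\gg H^{-1}.
\]
\end{lem}

\begin{proof}
The bound for $\|g_H\|_4$ follows from H\"older's inequality and the mean value theorem for Dirichlet polynomials, applied to the $2N$th power of each factor.

Write $\zeta$ for $\zeta(\sigma_j+ik_jt)$, and $\zeta_H,\psi_H$ for the truncations of $\zeta,1/\zeta$. By \cite[Theorem~4.11]{T},
\begin{equation}\label{eq:afe}
\zeta(\sigma+ikt)=\sum_{n\le8|k|T}n^{-\sigma-ikt}+O(T^{-1/2})\qquad(\sigma\ge\tfrac12,\ T\le t\le8T).
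\end{equation}
The mean value theorem now gives
\[
\|\zeta-\zeta_H\|_2^2+\|\zeta_H\psi_H-1\|_2^2\ll H^{-\alpha},\qquad\|\zeta_H\|_2+\|\psi_H\|_2\ll1.
\]
Put $V=H^{\delta/2}$; we may assume $V\ge2$. By Chebyshev's inequality, outside a set of measure $\ll TV^{-2}$ every factor satisfies
\[
|\zeta-\zeta_H|,\ |\zeta_H\psi_H-1|\le H^{-\alpha/4}=V^{-N-3},\qquad|\zeta_H|,\ |\psi_H|\le V.
\]
Then $|\zeta\psi_H-1|\le2V^{-N-2}$. Hence $|\zeta|^{\pm1}\le2V$ and $|1/\zeta-\psi_H|\le4V^{-N-1}$. Multiplying the factors gives $g-g_H\ll V^{-2}$ and $|g|\ge(2V)^{-N}$.
\end{proof}

\begin{lem}\label{lem:size}
Fix $\ep>0$ and $\sigma>1/2\ell$ with $c_i\sigma\ne\frac12$ for all~$i$. For large~$T$, we have $|D_f(\sigma+it)|\gg T^{\Phi(\sigma)-\ep}$ on a subset of $[T,8T]$ of measure $\gg T$.
\end{lem}

\begin{proof}
Apply the functional equation to the factors of \eqref{eq:factor} with $c_i\sigma<\frac12$. This gives $|D_f(s)|\asymp T^{\Phi(\sigma)}|g(t)U(s)|$ with $g$ as in Lemma~\ref{lem:approx}. The function $U$ is bounded on our line and has mean value~$1$, so $|U|\ge\frac12$ on a set of measure $\gg T$. Now use Lemma~\ref{lem:approx} with $H=T^\ep$, assuming as we may that $\ep$ is small.
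\end{proof}

\subsection{The dual coefficients}

From here through Section~\ref{sec:resonance} we use Notation~\ref{notn}. Write
\[
D_f(s)=B(s)Z(s)\prod_{i\le r}\chi(c_is),\qquad
B(s)=\prod_{i\le r}\zeta(1-c_is),\qquad Z(s)=\sum_nz(n)n^{-s}.
\]
The function $z$ is multiplicative, with
\[
\sum_{e\ge0}z(p^e)u^e=\Bigl(1+\sum_{j\ge1}\ep_ju^j\Bigr)\prod_{i\le r}(1-u^{c_i}).
\]
Thus $|z(p^e)|\le2^r$. By \eqref{eq:factor}, $z(p^e)=0$ for $0<e<c$, and $z(p^c)$ is a nonzero integer.

In the factorization of~$Z$ given by \eqref{eq:factor}, replace $a_j,u_j$ by $|a_j|,|u_j|$, and let $z^*(n)\ge|z(n)|$ be the resulting coefficients. Then $z^*$ is multiplicative and supported on $c$-full numbers, and $z^*(p^e)\ll e^{O(1)}$. In particular $\sum z^*(n)n^{-\sigma}$ converges for $\sigma>1/c$.

For $\bfm\in\mathbb N^r$, put $[\bfm]=m_1^{c_1}\cdots m_r^{c_r}$ and $\pi(\bfm)=m_1\cdots m_r$. Thus $B(s)=\sum_\bfm[\bfm]^s/\pi(\bfm)$ for $\sigma<0$. For positive rational~$\nu$, define
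\[
b(\nu)=\nu^\theta\sum_{[\bfm]/n=\nu}\frac{z(n)}{\pi(\bfm)}.
\]

\begin{lem}\label{lem:decay}
There is $\delta_0\in(0,1)$ such that, uniformly in~$\nu$,
\[
\nu^\theta\sum_{[\bfm]/n=\nu}\frac{z^*(n)}{\pi(\bfm)}([\bfm]n)^{\delta_0}\ll1.
\]
In particular, $b(\nu)\ll h(\nu)^{-\delta_0}$.
\end{lem}

\begin{proof}
Choose $\delta_0$ so small that $u=1-c_r(\theta+\delta_0)$ and $v=c(\theta-\delta_0)$ are positive and $u+v>1$. This is possible because $c>c_r$. Including the factor $\nu^\theta$, the summand is
\[
z^*(n)n^{-\theta+\delta_0}\prod_im_i^{-1+c_i(\theta+\delta_0)},
\]
and the sum factors over primes. If $p\nmid h(\nu)$, then $p$ divides both or neither of $[\bfm]$ and~$n$, so the local factor is $1+O(p^{-u-v})$. Otherwise the local factor is $O(p^{-u}+p^{-v})$, which is at most~$1$ for all $p$ beyond a fixed bound. The last assertion follows from $h(\nu)\le[\bfm]n$.
\end{proof}

\begin{lem}\label{lem:large}
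There are a positive rational~$\nu_0$, an integer~$j$ with $A\nmid j$, and constants $C>0$ and $p_0\ge2C$ with the following property. Call $d$ \emph{admissible} if it is squarefree and has no prime factor $\le p_0$. Then for all admissible~$d$,
\[
|b(\nu_0d^j)|\gg d^{\kappa-1}\prod_{p\mid d}\Bigl(1-\frac Cp\Bigr).
\]
\end{lem}

\begin{proof}
For $\nu=\prod p^{e_p}$ we have $b(\nu)=\nu^\theta\prod_pb_p(e_p)$, where
\[
\sum_{e\in\mathbb Z}b_p(e)u^{-e}=\Bigl(\sum_{k\ge0}z(p^k)u^k\Bigr)\prod_{i\le r}(1-p^{-1}u^{-c_i})^{-1}\qquad(p^{-1/c_r}<|u|<1).
\]
The right side is not identically zero, so for each~$p$ some $b_p(e)$ is nonzero. Expanding in powers of $1/p$ gives
\[
b_p(0)=1+O(p^{-2}),\qquad b_p(c_r)=p^{-1}+O(p^{-2}),\qquad b_p(-c)=z(p^c)+O(p^{-1}).
\]
If $p_0$ is large, we can therefore choose $\nu_0$, composed of primes $\le p_0$, with $b(\nu_0)\ne0$. The lower bound follows with $j=c_r$ if $\kappa=c_r\theta$, and with $j=-c$ otherwise.

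In both cases $0<|j|\theta<1$. By \eqref{eq:Atheta}, $A\mid j$ would then force $r=2$ and $|j|\theta=\frac12$. This means $r=2$ and $c\theta=\frac12$, which we have excluded.
\end{proof}

\section{Large oscillations of $E_f(x)$}\label{sec:osc}

\subsection{The strategy}

Put $\Lambda=2\pi A\prod_{i\le r}c_i^{-c_i/A}$ and
\[
S(y)=y^{-A\theta}E_f\bigl((y/\Lambda)^A\bigr)\qquad(y\ge\Lambda),
\]
with $S(y)=0$ for $y<\Lambda$. Fix a smooth function $w\ge0$, compactly supported in $(1,2)$, with $\int w=1$. For large~$Y$ write
\[
\av{g}=\av{g}_Y=\int g(Yv)w(v)\,dv,\qquad I(\omega)=\av{S(y)e^{-i\omega y}}.
\]
Formally, $S$ is a trigonometric series with frequencies $\pm\nu^{1/A}$ and amplitudes proportional to $b(\nu)$. We do not establish such an expansion. Instead we compute the Fourier coefficients $I(\omega)$ one at a time with a power saving, and then test $S$ against nonnegative trigonometric polynomials.

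\begin{prop}\label{prop:key}
Assume one of the conditions (i)--(iii) of Theorem~\ref{thm:gain}. There are constants $\gamma\ne0$ and $\eta\in(0,\frac1{10})$ such that the following holds for large~$Y$ and $Y^{-\eta}\le\omega\le Y^\eta$. At most one positive rational~$\nu$ satisfies
\begin{equation}\label{eq:near}
h(\nu)\le Y^{1/10},\qquad|\nu^{1/A}-\omega|\le Y^{-1/2}.
\end{equation}
If there is one, then $I(\omega)=\gamma b(\nu)\av{e^{i(\nu^{1/A}-\omega)y}}+O(Y^{-\eta})$. If there is none, then $I(\omega)\ll Y^{-\eta}$.
\end{prop}

\subsection{Computing the Fourier coefficients}

This subsection proves Proposition~\ref{prop:key}. Put $T=\omega Y/(2A)$, $X=(2Y/\Lambda)^A$, and $H=Y^{\delta_1}$, where $\delta_1>0$ is small in terms of~$f$. The letter~$\delta$ denotes positive constants depending only on~$f$, which may change from line to line. We choose $\eta$ last. We write $P\lesssim Q$ if $P\ll_\eta Y^{C\eta}Q$ with $C$ depending only on~$f$. A quantity is \emph{negligible} if it is $O_N(Y^{-N})$ for all~$N$.

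\subsubsection*{Reduction to an integral}
Let $\xi=A(\theta-s)$ and $\cK(s)=\av{y^{-\xi}e^{-i\omega y}}$. In the variable $v=y/Y$, the phase of this integral is $A(t\log v-2Tv)$. For bounded~$\sigma$, the second derivative test and repeated integration by parts give
\begin{equation}\label{eq:K}
\cK(s)\ll_NY^{A(\sigma-\theta)}\begin{cases}T^{-1/2},&\text{if }T\le t\le8T,\\(T+|t|)^{-N},&\text{otherwise}.\end{cases}
\end{equation}
For $t\ge1$, Stirling's formula gives
\begin{align*}
\chi(s)&=(2\pi/t)^{s-1/2}e^{i(t+\pi/4)}(1+O(1/t)),\\
\Gamma(\xi)e^{i\pi\xi/2}&=\sqrt{2\pi}\,(At)^{\xi-1/2}e^{i(At+\pi/4)}(1+O(1/t)).
\end{align*}
By \eqref{eq:Atheta} and the choice of~$\Lambda$, there is therefore a constant $\gamma\ne0$ such that
\begin{equation}\label{eq:stirling}
\Psi(s):=\frac{\Lambda^{-As}}s\prod_{i\le r}\chi(c_is)=A\gamma\,\Gamma(\xi)e^{i\pi\xi/2}(1+O(1/t)).
\end{equation}
Thus $\Psi(s)\cK(s)\ll\omega^{A(\theta-\sigma)}/T$ for $T\le t\le8T$. On a given line $\Re s=\sigma$, define
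\[
\cJ[g]=\frac1{2\pi}\int_T^{8T}\Psi(s)\cK(s)g(s)\,dt,\qquad\text{so that}\qquad\cJ[g]\lesssim\|g\|_1.
\]

Let $Z_1$ be a Dirichlet series, absolutely convergent for $\sigma>1$, whose coefficients equal $z(n)$ for $n\le X$. The contribution of $G_f$ to $I(\omega)$ is negligible, by integration by parts. Hence Perron's formula shows that, up to a negligible error, $I(\omega)$ equals
\[
\frac1{2\pi i}\int_{(2)}Z_1(s)\prod_{i\le r}\zeta(c_is)\,\Lambda^{-As}\cK(s)\,\frac{ds}s.
\]
Suppose that in $\Re s\ge\sigma$ the function $Z_1(s)\prod_{i\le r}\zeta(c_is)$ has polynomial growth and only finitely many poles, all real. We move the contour to $\Re s=\sigma$. By \eqref{eq:K}, the residues and the range $t\notin[T,8T]$ are negligible. So on this line,
\begin{equation}\label{eq:IJ}
I(\omega)=\cJ[BZ_1]+O(Y^{-1}).
\end{equation}

Next we evaluate $\cJ[\nu^s]$. For $\Re a>0$ we have $e^{-ay}=\frac1{2\pi i}\int_{(1)}\Gamma(\xi)(ay)^{-\xi}\,d\xi$. Average this against $e^{-i\omega y}$ and let $a\to-i\nu^{1/A}$, which \eqref{eq:K} permits. The result is
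\[
\nu^\theta\av{e^{i(\nu^{1/A}-\omega)y}}=\frac A{2\pi i}\int_{(\sigma)}\Gamma(\xi)e^{i\pi\xi/2}\cK(s)\nu^s\,ds\qquad(\sigma<\theta).
\]
The formula remains true for $\sigma\ge\theta$ if, within $|t|\le1$, the contour is bent to pass to the left of~$\theta$. Using \eqref{eq:K} and \eqref{eq:stirling}, we obtain
\begin{equation}\label{eq:term}
\cJ[\nu^s]-\gamma\nu^\theta\av{e^{i(\nu^{1/A}-\omega)y}}\lesssim\nu^\sigma/Y.
\end{equation}
This holds for all $\nu>0$ if $\sigma<\theta$, and for $|\log\nu|\ll\log Y$ if $\sigma\ge\theta$.

In each of the three cases we shall find coefficients $\tilde z(n)$, supported on $n\le Y^{O(1)}$, with $|\tilde z|\le z^*$ and $\tilde z(n)=z(n)$ for $n\le H$, such that
\begin{equation}\label{eq:model}
I(\omega)-\gamma\sum_{m_1,\dots,m_r\le H}\ \sum_n\frac{\tilde z(n)}{\pi(\bfm)}\nu^\theta\av{e^{i(\nu^{1/A}-\omega)y}}\lesssim Y^{-\delta},\qquad\nu=\frac{[\bfm]}n.
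\end{equation}
Write $\widetilde Z(s)=\sum\tilde z(n)n^{-s}$, and let $B_H$ be the part of the series for~$B$ with all $m_i\le H$. By \eqref{eq:IJ} and \eqref{eq:term}, the estimate \eqref{eq:model} follows if, on a line with $\theta\le\sigma\le\theta+\eta$,
\begin{equation}\label{eq:suffices}
\|BZ_1-B_H\widetilde Z\|_1\lesssim Y^{-\delta}\qquad\text{and}\qquad\sum_n|\tilde z(n)|n^{-\sigma}\lesssim Y^{1/2}H^{O(1)}.
\end{equation}

\subsubsection*{Case (i): $\beta_f\le\theta$}
Take $\sigma=\theta+\eta$ and $Z_1=Z$. By the Cauchy--Schwarz inequality, $\cM$ is holomorphic and bounded in $\Re s\ge\sigma$, so \eqref{eq:IJ} holds. Plancherel's theorem gives $\int_T^{8T}|D_f(s)|^2\,dt\ll T^2$. Since $|D_f|\asymp T^{1/2-A\eta}|BZ|$, we deduce that $\|BZ\|_2\lesssim1$.

Let $Z_0(s)=\zeta(cs)$ if $c\theta=\frac12$, and $Z_0=1$ otherwise. Then $\|Z_0\|_2\lesssim1$. We have $BZ=Z_0gU$, where $g$ is as in Lemma~\ref{lem:approx} with $\alpha$ independent of (small)~$\eta$. Let $U_H$ consist of the terms $n\le H$ of~$U$, so that $U-U_H\ll H^{-\delta}$. Off the exceptional set~$\cE$ we have $gU-g_HU_H\ll H^{-\delta}(1+|g_H|)$. On~$\cE$ we use H\"older's inequality. Together these give
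\[
\|BZ-Z_0g_HU_H\|_1\ll H^{-\delta}\|Z_0\|_2+\Bigl(\frac{|\cE|}T\Bigr)^{1/2}\|BZ\|_2+\Bigl(\frac{|\cE|}T\Bigr)^{1/4}\|Z_0\|_2\|g_H\|_4\lesssim Y^{-\delta}.
\]
If $Z_0\ne1$, we also replace it by $\sum_{d\le8cT}d^{-cs}$, at a cost of $O(T^{-1/2})$ by \eqref{eq:afe}. The approximant now has the form $B_H\widetilde Z$, and $\widetilde Z$ has all the required properties, including \eqref{eq:suffices}.

\subsubsection*{Case (ii): $c>A$}
Take $Z_1=\widetilde Z=\sum_{n\le X}z(n)n^{-s}$ and $\sigma=-\eta$. The series for~$B$ converges absolutely on this line, so we may apply \eqref{eq:term} term by term in \eqref{eq:IJ}. The total error is $\lesssim X^{1/c}/Y\ll Y^{A/c-1}$. To prove \eqref{eq:model}, it remains to discard the terms with $\max m_i>H$.

The terms with $|\nu^{1/A}-\omega|>Y^{\eta-1}$ have negligible sum, because $\av{e^{i\lambda y}}\ll_N(|\lambda|Y)^{-N}$. The others satisfy $\nu^\theta\lesssim1$ and
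\[
[\bfm]=n\omega^A\bigl(1+O(Y^{2\eta-1})\bigr).
\]
The largest coordinate $m_i$ is at least $\max(H,[\bfm]^{1/A})$. Given $n$ and the other coordinates, it lies in an interval of relative length $\lesssim1/Y$. Since $H,n^{1/A}\ll Y$, the sum of $1/m_i$ over this interval is $\lesssim\min(H^{-1},n^{-1/A})$. Summing over the other coordinates costs a power of $\log Y$. The discarded terms therefore contribute
\[
\lesssim\sum_nz^*(n)\min(H^{-1},n^{-1/A})\ll H^{-\delta},
\]
because $1/A>1/c$. This proves \eqref{eq:model}.

\subsubsection*{Case (iii): cubefull numbers}
Here $r=3$, $(c_1,c_2,c_3)=(3,4,5)$, $A=12$, and $\theta=\frac1{12}$. The Euler factor of~$Z$ is $1-u^8-u^9-u^{10}+u^{13}+u^{14}$ with $u=p^{-s}$. Hence
\[
Z(s)=\frac{V(s)}{\zeta(8s)\zeta(9s)\zeta(10s)},
\]
where $V$ converges absolutely for $\sigma>\frac1{13}$. Take $\sigma=\theta$. For powers of two $D_8,D_9,D_{10}\ge1$, put $P_j=\sum_{D_j\le d<2D_j}\mu(d)d^{-js}$. Let $Z_1=\widetilde Z$ be the part $n\le X$ of~$V$, multiplied by the sum of $P_8P_9P_{10}$ over all triples with $\prod D_j^j\le X$.

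The trivial bound for one product $P_8P_9P_{10}$ is $Q=\prod D_j^{1-j/12}$. Let $D_a,D_b$ be the two largest of the three lengths. Since $1-j/12\le\min(j/24,1/3)$,
\[
Q\le X^{1/24}\ll Y^{1/2}\qquad\text{and}\qquad Q\le(D_aD_b)^{1/2}.
\]
The first inequality gives the second part of \eqref{eq:suffices}.

By \cite[Lemma~1]{FI}, the number of quadruples $d,d'\in[D_a,2D_a)$, $e,e'\in[D_b,2D_b)$ with $(d/d')^a-(e/e')^b\ll1/T$ is $\ll D_aD_b\log(2D_aD_b)+(D_aD_b)^2/T$. We combine this with the standard inequality
\[
\Bigl\|\sum_n\alpha_nn^{-it}\Bigr\|_2^2\ll\sum_{|\log(n/n')|\le1/T}|\alpha_n\alpha_{n'}|
\]
for $P_aP_b$, and bound the third factor trivially. This gives
\[
\|P_8P_9P_{10}\|_2\lesssim Q\bigl((D_aD_b)^{-1/2}+T^{-1/2}\bigr)\lesssim1,
\]
and so $\|\widetilde Z\|_2\lesssim1$.

The factors of~$B$ lie on the lines with real parts $\frac34,\frac23,\frac7{12}$. The eighth moment of~$\zeta$ on the first two lines, and the sixth moment on the third, are $\ll T^{1+\ep}$ by \cite[Theorem~8.4]{I85}. Hence $\|B\|_{12/5}\lesssim1$. By Lemma~\ref{lem:approx} and H\"older's inequality,
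\[
\|B-B_H\|_2\ll H^{-\delta}+(|\cE|/T)^{1/12}\bigl(\|B\|_{12/5}+\|B_H\|_4\bigr)\lesssim Y^{-\delta}.
\]
The first part of \eqref{eq:suffices} now follows from the Cauchy--Schwarz inequality.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Distinct rationals $\nu,\nu'$ of height at most $Y^{1/10}$ satisfy $|\nu/\nu'-1|\ge Y^{-1/5}$. So at most one $\nu$ satisfies \eqref{eq:near}.

In \eqref{eq:model}, the terms with $|\nu^{1/A}-\omega|>Y^{-1/2}$ are negligible. The others have $h(\nu)\le[\bfm]n\ll H^{2A}\omega^{-A}$, and so satisfy \eqref{eq:near} when $\delta_1$ and~$\eta$ are small. Finally, the total coefficient of a given~$\nu$ in the double sum differs from $b(\nu)$ only through terms with $[\bfm]n>H$. By Lemma~\ref{lem:decay} the difference is $O(H^{-\delta_0})$. Taking $\eta$ sufficiently small completes the proof.
\end{proof}

\subsection{The general oscillation theorem}\label{sec:resonance}

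Assume for now one of the conditions (i)--(iii). With the notation of Lemma~\ref{lem:large}, put $\lambda_d=(\nu_0d^j)^{1/A}$ and $b^{(d)}=b(\nu_0d^j)$ for admissible~$d$. By Proposition~\ref{prop:key},
\begin{equation}\label{eq:linear}
I(\lambda_d)=\gamma b^{(d)}+O(Y^{-\eta})\quad\text{and}\quad\av{e^{-i\lambda_dy}}\ll Y^{-1}\qquad\text{if }h(\nu_0)d^{|j|}\le Y^\eta.
\end{equation}
The next lemma shows that combinations of two or more frequencies contribute little.

\begin{lem}\label{lem:words}
There is $\eta_1>0$ with the following property. Let $\cD$ be a finite set of at least two admissible integers, and let $\omega=\sum_{d\in\cD}\pm\lambda_d$ with any signs. Suppose that these $\lambda_d$ lie in a number field of degree at most~$K$, and that
\[
q:=\#\cD\cdot h(\nu_0)\operatorname{lcm}(\cD)^{|j|}\le Y^{\eta_1/K}.
\]
Then $\av{e^{-i\omega y}}\ll Y^{-1}$ and $I(\omega)\ll Y^{-\eta_1/K}$, uniformly in $\cD$ and~$K$.
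\end{lem}

\begin{proof}
Take $\eta_1=\min\{\eta/2,\delta_0/(8A)\}$. By Besicovitch's theorem~\cite{B}, positive $A$th roots of rationals with pairwise irrational ratios are linearly independent over~$\mathbb Q$. Since $A\nmid j$, the $\lambda_d$ have pairwise irrational ratios. Hence $\omega\ne0$, and $|\omega|$ is not of the form $\nu^{1/A}$. As $I(-\omega)=\overline{I(\omega)}$, we may assume $\omega>0$.

The number $q\omega$ is a nonzero algebraic integer whose conjugates have modulus at most~$q^2$. Taking its norm gives $q^{-2K}\le\omega\le q$, so $Y^{-\eta}\le\omega\le Y^\eta$. This proves the first bound and lets us apply Proposition~\ref{prop:key}.

Suppose that $\nu$ satisfies \eqref{eq:near}, and write $h=h(\nu)$. Then $qh(\omega-\nu^{1/A})$ is a nonzero algebraic integer of degree at most $AK$, with conjugates of modulus at most $2q^2h^2$. Therefore
\[
Y^{-1/2}\ge|\omega-\nu^{1/A}|\ge(2q^2h^2)^{-AK}.
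\]
It follows that $h\ge\frac12Y^{1/(8AK)}$. Lemma~\ref{lem:decay} gives $b(\nu)\ll Y^{-\eta_1/K}$, and Proposition~\ref{prop:key} gives the second bound.
\end{proof}

Proposition~\ref{prop:key} says nothing about the frequency~$0$, which is sensitive to the zeros of~$\zeta$. The following lemma is enough for our purposes.

\begin{lem}\label{lem:zero}
For each $\epsilon\in\{-1,1\}$ there are arbitrarily large~$Y$ with $\epsilon\av{S}_Y\ge-1$.
\end{lem}

\begin{proof}
For large $\Re u$,
\[
\int_0^\infty\av{S}_YY^{-u-1}\,dY=A^{-1}\Lambda^{-u-A\theta}\cM(\theta+u/A)\int v^uw(v)\,dv.
\]
The right side is holomorphic at every real $u\ge0$. If $-\epsilon\av{S}_Y>1$ for all large~$Y$, Landau's theorem would make the left side converge at $u=0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
If (i) fails, then $E_f(x)=\Omega(x^\sigma)$ for every $\sigma\in(\theta,\beta_f)$. So it suffices to prove the two-sided statement under one of (i)--(iii).

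Fix a sign~$\epsilon$ and take a large~$Y$ from Lemma~\ref{lem:zero}. Choose complex numbers $\phi_d$ of modulus~$1$ with $\epsilon\phi_d\gamma b^{(d)}=|\gamma b^{(d)}|$. We construct $W\ge0$ such that
\begin{equation}\label{eq:goal}
\av{W}=1+o(1),\qquad\av{\epsilon SW}=\epsilon\av{S}+|\gamma|\Sigma+o(1),\qquad\Sigma\gg\cL_f(Y^A).
\end{equation}
This forces $\epsilon S(y)\gg\cL_f(Y^A)$ for some $y\in[Y,2Y]$. The theorem follows, since $S(y)=\Lambda^{-A\theta}x^{-\theta}E_f(x)$ for $x=(y/\Lambda)^A$.

\smallskip
Suppose first that $c\theta>\frac12$. Let $P$ be the product of the first $n$ primes exceeding~$p_0$, where $n=\lfloor\log\log Y/(2\log2A)\rfloor$, and put
\[
W(y)=\prod_{d\mid P}\bigl(1+\Re(\phi_de^{-i\lambda_dy})\bigr).
\]
On expanding, we get $1+\Re\sum_d\phi_de^{-i\lambda_dy}$, together with exponentials whose frequencies are as in Lemma~\ref{lem:words}. The absolute values of the coefficients of the latter sum to at most $2^{2^n}$.

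All the $\lambda_d$ lie in a field of degree at most $K=A^{n+1}$. We have $2^nK\le A\sqrt{\log Y}$ and $\log q\ll n\log n$. Thus Lemma~\ref{lem:words} applies, and these exponentials contribute $\ll2^{2^n}Y^{-\eta_1/K}=o(1)$ to both averages. By \eqref{eq:linear}, the first two parts of \eqref{eq:goal} hold with $\Sigma=\sum_{d\mid P}|b^{(d)}|$. Every prime dividing~$P$ is $\ll n\log n$, so Lemma~\ref{lem:large} gives
\[
\Sigma\gg\prod_{p\mid P}\bigl(1+\tfrac12p^{\kappa-1}\bigr)\ge\exp\bigl(\delta n^\kappa(\log n)^{\kappa-1}\bigr)
\]
for some $\delta>0$. This is the third part.

\smallskip
Now suppose that $c\theta=\frac12$, so that $\kappa=\frac12$. Let $d$ run over the admissible integers up to $D=Y^{\eta_2}$, where $\eta_2>0$ is small, and put $\Sigma^2=\sum_d|b^{(d)}|^2$. By Lemma~\ref{lem:large},
\[
\Sigma^2\gg\sum_d\frac1d\prod_{p\mid d}\Bigl(1-\frac Cp\Bigr)^2\gg\log Y.
\]
The last step holds because the multiplicative weight is nonnegative and equals $1+O(1/p)$ at primes, and so has a positive mean value. Put
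\[
W(y)=\frac12\biggl|1+\frac1\Sigma\sum_d\phi_d|b^{(d)}|e^{-i\lambda_dy}\biggr|^2.
\]
This equals $1+\Sigma^{-1}\Re\sum_d\phi_d|b^{(d)}|e^{-i\lambda_dy}$, plus exponentials with frequencies $\lambda_d-\lambda_{d'}$ for $d\ne d'$. The absolute values of the coefficients of the latter sum to at most~$D$. If $\eta_2$ is small enough, Lemma~\ref{lem:words} applies to them with $K=A^2$, and they contribute $\ll DY^{-\eta_1/A^2}=o(1)$. Together with \eqref{eq:linear}, this gives \eqref{eq:goal}.
\end{proof}

\subsection{Both signs in general, and applications}

\begin{proof}[Proof of Theorem~\ref{thm:twosided}]
Let $\sigma_0<\theta_f'$. By \eqref{eq:MY} we may assume that $\sigma_0>1/2\ell$. Suppose that $\epsilon E_f(x)\le x^{\sigma_0}$ for one sign~$\epsilon$ and all large~$x$. Landau's theorem, applied to $x^{\sigma_0}-\epsilon E_f(x)$, shows that the integral defining $\cM(s)$ converges absolutely for $\sigma>\sigma_0$. Hence $D_f(\sigma+it)\ll|t|$ for each such~$\sigma$ and $|t|\ge1$. Choose $\sigma\in(\sigma_0,\theta_f')$ with $c_i\sigma\ne\frac12$ for all~$i$. Then $\Phi(\sigma)>1$, and we have contradicted Lemma~\ref{lem:size}.
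\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kfull}]
Here $2A_r=r(2k+r-1)$. With $u=r-1\in[1,k-1]$ we have
\[
\frac{2A_r}{r-1}=2k+u+1+\frac{2k}u.
\]
Over the positive integers this is smallest at $u=m$, and $m\le k-1$ because $k\ge3$. The value at $u=1$ is $4k+2<2\ell$. This proves the formula for $\theta_f$ and shows that $\theta_f>1/2\ell$.

We have $2k/m\le m+1$, with equality exactly when $k$ is triangular. If $k\ge6$ is triangular, then $1/(2\theta_f)=k+m+1\le2k-1$ is a principal index, so $c\theta_f=\frac12$. Parts (a) and (b) now follow from Theorem~\ref{thm:gain}.

With $u=r-2$ we have $2A_r/(r-2)=2k+3+u+(4k+2)/u$. The minimum of this over $1\le u\le k-2$ is $2k+4\sqrt k+O(1)$, so (c) follows from Theorem~\ref{thm:twosided}.
\end{proof}

\begin{rem}
The exponents computed in \cite[Example~2.12]{MY} satisfy $a_j\le0$ for $\ell\le j\le1/\theta_f$. Hence $E_f(x)$ differs by $o(x^{\theta_f})$ from the classical error term for $k$-full numbers, in which only the terms $x^{1/j}$ with $k\le j<2k$ are subtracted. Parts (a) and (b) of Corollary~\ref{cor:kfull} therefore apply to that error term as well.
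\end{rem}

\section{The mean square of $E_f(x)$}\label{sec:ms}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The $\Omega$-estimate follows from \eqref{eq:MY} if $\theta_f=1/2\ell$, and from Theorem~\ref{thm:gain} otherwise.

For $\sigma>\beta_f$, the function $\cM$ is holomorphic, and $\int|\cM(\sigma+it)|^2\,dt<\infty$ by Plancherel's theorem. By \cite[Proposition~3.4]{MY}, $D_f$ has a nonreal pole with real part at least $1/2\ell$. So $\beta_f\ge1/2\ell$. If $\beta_f<\theta_f$, choose $\sigma\in(\beta_f,\theta_f)$ with $c_i\sigma\ne\frac12$ for all~$i$. Then $\Phi(\sigma)>\frac12$, and Lemma~\ref{lem:size} gives $\int_T^{8T}|\cM(\sigma+it)|^2\,dt\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Assume RH and fix $\sigma_1>\theta_f$. Since $\ell\sigma_1>\frac12$, the function $\cM$ is holomorphic in $\sigma\ge\sigma_1$. For $|t|\ge1$, RH gives $\zeta(s)\ll|t|^{\max(0,1/2-\sigma)+\ep}$ when $\sigma\ge0$, and $1/\zeta(s)\ll|t|^\ep$ when $\sigma\ge\ell\sigma_1$; see \cite[Chapter~14]{T}. By \eqref{eq:factor},
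\[
\cM(s)\ll|s|^{\Phi(\sigma_1)-1+\ep}\qquad(\sigma\ge\sigma_1).
\]
Since $\Phi(\sigma_1)<\frac12$, the integrals $\int|\cM(\sigma+it)|^2\,dt$ are bounded uniformly for $\sigma\ge\sigma_1$. By the Paley--Wiener theorem and uniqueness of Mellin transforms, $\int_1^\infty E_f(x)^2x^{-2\sigma_1-1}\,dx<\infty$. Together with part~(a), this gives $\beta_f=\theta_f$. The $\Omega_\pm$-estimate now follows from \eqref{eq:MY} or from Theorem~\ref{thm:gain}(i).
\end{proof}

\begin{rem}\label{rem:uncond}
If $M=2$ and $\ell\ge2(c_1+c_2)$, this proof does not need RH. For $\sigma\ge\sigma_1$, the factors of \eqref{eq:factor} other than $\zeta(c_1s)\zeta(c_2s)$ converge absolutely. The Cauchy--Schwarz inequality, the functional equation, and the fourth moment of~$\zeta$ then give $\int_T^{2T}|D_f(s)|^2\,dt\ll T^{1+2\Phi(\sigma_1)+\ep}$ uniformly, which suffices.
\end{rem}

\end{document}
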